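\documentclass{amsart}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\newcommand{\tr}{\mathfrak{tr}}
\newcommand{\kv}{\mathfrak{kv}}
\newcommand{\akv}{\mathfrak{akv}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathbb{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{The Kashiwara-Vergne problem for associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseev and Torossian conjectured that, up to a one-parameter group, all
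solutions of the Kashiwara-Vergne (KV) equations in Lie series come from
Drinfeld associators. We study the same equations on associative algebras,
where the unknowns are noncommutative power series, and we find the opposite
answer. Solutions form an affine space over a graded Lie algebra whose
component of degree $m$ has dimension $2^{m-o(m)}$. This is the largest growth
rate possible, whereas the Grothendieck-Teichm\"uller Lie algebra grows at the
rate $1.32\dots$ The symmetric and the antisymmetric parts both have maximal
growth. As applications, we show that the kernel of the completed Turaev
cobracket of a planar surface has maximal growth, and we relate the KV
equations to Katz's middle convolution. The conjecture for Lie series
remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a finite dimensional Lie algebra over a field $\K$ of
characteristic zero, and let $\ch(x,y)=\ln(e^xe^y)$. In \cite{kv}, Kashiwara
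and Vergne asked for $\g$-valued power series $A(x,y)$, $B(x,y)$ on
$\g\times\g$ such that
\begin{equation}\label{eq:kv1}
x+y-\ch(y,x)=(1-e^{-\ad_x})A+(e^{\ad_y}-1)B,
\end{equation}
\begin{equation}\label{eq:kv2}
\Tr_\g(\ad_x\circ d_xA+\ad_y\circ d_yB)=
\Tr_\g\big(\phi(\ad_x)+\phi(\ad_y)-\phi(\ad_{\ch(x,y)})\big),
\end{equation}
where $\phi(s)=\frac12\big(\frac{s}{e^s-1}-1+\frac s2\big)$. Alekseev and
Meinrenken \cite{am} found Lie series which solve these equations for all $\g$
at once. Alekseev and Torossian \cite{at} constructed such solutions from
Drinfeld associators \cite{dr}. They conjectured that there are no others, up
to the action of a one-parameter group. In particular, every solution should be
symmetric, that is, fixed by a natural involution.

The solutions which come from associators are governed by the
Grothendieck-Teichm\"uller Lie algebra $\grt$. By the work of Brown
\cite{brown} and OpenAI \cite{openai} (see also \cite{will}), it is free on
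generators of degrees $3,5,7,\dots$ Its growth rate is therefore the real root
$1.32\dots$ of $s^3=s+1$. On the KV side, Naef and Willwacher \cite{nw}
confirmed the conjecture up to degree $29$. Schneps \cite{schneps} and Enriquez
and Furusho \cite{ef} embedded the double shuffle Lie algebra in the KV Lie
algebra, and Kawamura and Maesaka \cite{km} identified the KV equations with a
part of the double shuffle relations.

In this paper, we let $\g$ run over finite dimensional associative algebras,
with the commutator as the Lie bracket. A universal formula for this class is a
power series in two noncommuting variables. We call a pair $(A,B)$ of such
series without constant term an {\em associative solution} if it satisfies
\eqref{eq:kv1} and \eqref{eq:kv2} on every finite dimensional unital
associative algebra. The associative solutions which happen to be Lie series
are exactly the usual universal solutions. So the equations stay the same, and
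only the space of unknowns is larger. Our main result is the following.

\begin{theorem}\label{th:main}
Associative solutions form an affine space over a complete graded Lie algebra
$\akv_2=\prod_{m\geq1}\akv_2^m$ with the following properties.
\begin{enumerate}
\item There is a constant $c>0$ such that
$\dim\akv_2^m\geq c\,2^m m^{-3/2}$ for infinitely many $m$.
\item The involution on solutions splits $\akv_2$ into eigenspaces
$\akv_{2,+}$ and $\akv_{2,-}$, symmetric solutions form an affine space over
$\akv_{2,+}$, and
$$
\lim_{m\to\infty}(\dim\akv_{2,+}^m)^{1/m}=
\lim_{m\to\infty}(\dim\akv_{2,-}^m)^{1/m}=2 .
$$
\item For infinitely many $m$, the Lie algebra $\akv_2$ contains a free Lie
algebra on at least $2^m/m^4$ generators of degree $m$.
\end{enumerate}
\end{theorem}

The space of all pairs $(A,B)$ has growth rate $2$ as well. Hence, for
associative algebras, the KV equations do not lower the growth rate at all.
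Associators account for an exponentially small part of the solutions, and
non-symmetric solutions exist in abundance.

We have not settled the conjecture of \cite{at} itself, and
Theorem~\ref{th:main} does not contradict it. The theorem shows that a proof
must use the hypothesis that $A$ and $B$ are Lie series in an essential way.
The same is true of a proof of symmetry, and of any upper bound with
growth rate less than $2$.

The result is not what a count of equations suggests. After a change of
variables, homogeneous solutions of \eqref{eq:kv1} become linear combinations of
cyclic words, and \eqref{eq:kv2} becomes the condition $\delta(H)=0$ for an
operator $\delta$ which cuts a cyclic word in two. In degree $m$ there are of
the order of $2^m/m$ unknowns and $2^m\ln(m)/m$ equations.

Here is why the kernel is nevertheless large. The operator $\delta$ is a Lie
cobracket; this is due to Schedler \cite{schedler}, and its relation with the KV
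problem to Alekseev, Kawazumi, Kuno and Naef \cite{akkn}. Hence, $\ker(\delta)$
is dual to the space of generators of a graded Lie algebra $\h$. Since
$\delta$ removes one letter, words of length $m$ have degree $m+1$ in $\h$. This
shift divides the dimensions by two, and the Poincar\'e-Birkhoff-Witt theorem
gives
$$
\dim U(\h)_m\sim C\,\frac{2^m}{\sqrt m}\, .
$$
In an algebra with few generators, a monomial of degree $2m$ can be cut near
its middle, so that $\dim U_{2m}$ is at most of the order of $(\dim U_m)^2$. The
algebra $U(\h)$ exceeds this bound by a factor of $\sqrt m$, and only generators
of large degree can make up the difference.

The paper is organized as follows. Section~\ref{sec:words} deals with cyclic
words and their evaluation on algebras. In Section~\ref{sec:der} we recall
special derivations and their divergence, and define the Lie algebras $\akv_n$.
In Section~\ref{sec:count} we prove the lower bound on their dimensions
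(Theorem~\ref{th:bound}). In Section~\ref{sec:free} we construct free
subalgebras of $\akv_2$, and extend the bound to all large degrees and all
symmetry types (Theorem~\ref{th:limit}). In Section~\ref{sec:kv} we return to
the KV equations (Theorem~\ref{th:sol}) and finish the proof of
Theorem~\ref{th:main}. Section~\ref{sec:app} contains applications to the Turaev
cobracket and to the middle convolution.

\section{Cyclic words}\label{sec:words}

\subsection{The vector space $\tr_n$}
Fix $n\geq2$. Let $\Ass_n$ be the algebra of noncommutative power series in
$x_1,\dots,x_n$. For $n=2$ we call the generators $x$ and $y$. Let $\tr_n$ be the
quotient of $\Ass_n$ by the closed span of commutators, and write $|a|$ for the
class of $a$. In contrast to \cite{at}, we keep the constant term. The graded
component $\tr_n^m$ has a basis of cyclic words of length $m$. Counting orbits
of rotations, we get
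\begin{equation}\label{eq:neck}
\dim\tr_n^m=\frac{n^m}{m}+O(n^{m/2}).
\end{equation}
Tensor products are always completed with respect to the degree.

\subsection{Evaluation on algebras}
From now on, an {\em algebra} $E$ is associative, unital and finite
dimensional. An element of $\tr_n\otimes\tr_n$ defines a formal function on
$E^n$ by the rule
$$
\rho_E(|p|\otimes|q|)(X)=\Tr_E\big(v\mapsto p(X)\,v\,q(X)\big).
$$
This is well defined because left and right multiplications commute.

\begin{proposition}\label{prop:faithful}
If $a\in\Ass_n$ vanishes on matrices of all sizes, then $a=0$. If
$H\in\tr_n$ and $\Tr H$ vanishes on matrices of all sizes, then $H=0$. If
$\omega\in\tr_n\otimes\tr_n$ and $\rho_E(\omega)=0$ for all algebras $E$, then
$\omega=0$.
\end{proposition}

\begin{proof}
We may assume that the elements are homogeneous of degree $m\geq1$. For a word
$w=x_{k_1}\cdots x_{k_m}$, put $X_k=\sum_{i:\,k_i=k}e_{i,i+1}$, where $e_{i,j}$
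are matrix units. If the indices run from $1$ to $m+1$, the entry $(1,m+1)$ of
$a(X)$ is the coefficient of $w$ in $a$. If they are taken modulo $m$, then
$\Tr H(X)$ is a positive integer multiple of the coefficient of $|w|$ in $H$.
This proves the first two claims.

Let $\omega=\sum|p|\otimes|q|$, and put
$\omega(X,X')=\sum\Tr p(X)\Tr q(X')$ for tuples of matrices $X,X'$. For a full
matrix algebra, $\rho_E(\omega)(X)=\omega(X,X)$. For the algebra of block upper
triangular matrices with two diagonal blocks, the value of $\rho_E(\omega)$ at
$X\oplus X'$ is $\omega(X,X)+\omega(X,X')+\omega(X',X')$. Hence,
$\omega(X,X')=0$ for all $X,X'$, and $\omega=0$ by the second claim.
\end{proof}

\section{Derivations of free associative algebras}\label{sec:der}

The constructions of this Section are known, see \cite{dr,kont,at,akkn}. We
give short proofs in order to fix the conventions.

\subsection{Special derivations and Hamiltonians}
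A tuple $u=(a_1,\dots,a_n)$ of elements of $\Ass_n$ acts on $\Ass_n$ by the
derivation $u(x_k)=[x_k,a_k]$. It then acts on $\tr_n$ and on
$\tr_n\otimes\tr_n$. For $v=(b_1,\dots,b_n)$, define the tuple $[u,v]$ by
$$
[u,v]_k=u(b_k)-v(a_k)+[a_k,b_k].
$$
This formula describes the commutator of the operators $p\mapsto u(p)+a_kp$ and
$p\mapsto v(p)+b_kp$. Hence, tuples form a Lie algebra, and their action on
$\Ass_n$ is a representation.

The {\em diagonal part} of $u$ is the tuple obtained by putting $x_l=0$ for
$l\neq k$ in each $a_k$. The centralizer of $x_k$ is $\K[[x_k]]$, so a tuple is
determined by its derivation and its diagonal part. The diagonal part of $[u,v]$
vanishes, since tuples act by zero on the commutative quotient $\K[[x_k]]$.

We call $u$ {\em special} if $\sum_k[x_k,a_k]=0$. Define cyclic derivatives by
$$
\nabla_k|z_1\cdots z_m|=\sum_{i:\,z_i=x_k}z_{i+1}\cdots z_mz_1\cdots z_{i-1},
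$$
where the $z_i$ are letters. For $H,H'\in\tr_n$, put
$u_H=(\nabla_1H,\dots,\nabla_nH)$ and
\begin{equation}\label{eq:bracket}
\{H,H'\}=u_H\cdot H'=\sum_k\big|x_k[\nabla_kH,\nabla_kH']\big| .
\end{equation}

\begin{proposition}\label{prop:ham}
The map $H\mapsto u_H$ is an isomorphism from $\tr_n^{m+1}$ onto the space of
special tuples of degree $m$, and $[u_H,u_{H'}]=u_{\{H,H'\}}$.
\end{proposition}

\begin{proof}
A tuple is special if and only if the tensor $\sum x_ka_k$ is invariant under
cyclic rotation. Such a tensor is the sum of all rotations of a unique
$H\in\tr_n^{m+1}$, which means that $a_k=\nabla_kH$.

On tuples of matrices, \eqref{eq:bracket} is the Lie-Poisson bracket of
$\Tr H$ and $\Tr H'$, and $u_H$ acts by the Hamiltonian vector field of $\Tr H$.
By Proposition~\ref{prop:faithful}, the tuples $[u_H,u_{H'}]$ and $u_{\{H,H'\}}$
define the same derivation. Both have zero diagonal part, because
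\eqref{eq:bracket} contains no power of a single letter.
\end{proof}

\subsection{The divergence}
For a word $w$, put $d_k w=\sum_{w=px_kq}p\otimes q$, and extend $d_k$ by
linearity. For a tuple $u$, write $d_ka_k=\sum p_k\otimes q_k$ and define
\begin{equation}\label{eq:Div}
\Div(u)=\sum_k\sum\big(|x_kp_k|\otimes|q_k|-|p_k|\otimes|q_kx_k|\big).
\end{equation}
By construction,
$\rho_E(\Div(u))=\sum_k\Tr_E(\ad_{x_k}\circ d_{x_k}a_k)$. For $n=2$ this is the
left hand side of \eqref{eq:kv2}.

\begin{proposition}\label{prop:cocycle}
$\Div([u,v])=u\cdot\Div(v)-v\cdot\Div(u)$.
\end{proposition}

\begin{proof}
The tuple $u$ acts on $E^n$ by the formal vector field with components
$[x_k,a_k]$. The usual divergence of this vector field is
$\rho_E(\Div(u))-\sum_k\Tr_E(\ad_{a_k})$. The usual divergence is a 1-cocycle,
and so is $u\mapsto\Tr_E(\ad_{a_k})$. Hence, the identity holds after applying
any $\rho_E$, and we conclude by Proposition~\ref{prop:faithful}.
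\end{proof}

\begin{definition}
The {\em associative Kashiwara-Vergne Lie algebra} $\akv_n$ consists of special
tuples $u$ without constant term such that $\Div(u)=0$.
\end{definition}

\begin{remark}\label{rem:lie}
Let $u$ be a tuple of Lie series. The coefficient of $|1|$ in the second factor
of $\Div(u)$ is the divergence $\dv(u)$ of \cite{at}. Conversely,
$\rho_E(\Div(u))$ is the trace of $\dv(u)$ in the adjoint representation of $E$
(see Section~5 of \cite{at}). Hence, $\Div(u)=0$ if and only if $\dv(u)=0$, and
the tuples of Lie series in $\akv_n$ form the Lie algebra $\kv_n$ of \cite{at}.
\end{remark}

Put $\delta(H)=\Div(u_H)$. By Proposition~\ref{prop:ham}, we may identify
$\akv_n^m$ with $\ker(\delta)\cap\tr_n^{m+1}$ for $m\geq 1$, and we have
\begin{equation}\label{eq:cocycle}
\delta\{H,H'\}=u_H\cdot\delta(H')-u_{H'}\cdot\delta(H).
\end{equation}
For a cyclic word $|w|=|z_1\cdots z_m|$ and positions $i\neq j$, let $w_{ij}$ be
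the word which lies strictly after $i$ and strictly before $j$ in the cyclic
order. With the notation $p\wedge q=p\otimes q-q\otimes p$, formula
\eqref{eq:Div} gives
\begin{equation}\label{eq:delta}
\delta|w|=\sum_{i\neq j,\ z_i=z_j}|z_iw_{ij}|\wedge|w_{ji}| .
\end{equation}

\begin{proposition}[see \cite{schedler,akkn}]\label{prop:cojacobi}
The map $\delta$ is a Lie cobracket on $\tr_n$.
\end{proposition}

A proof is recalled in the Appendix.

\section{A lower bound on dimensions}\label{sec:count}

\subsection{Generators of graded Lie algebras}
The next statement is a quantitative form of the familiar submultiplicativity
of growth functions of finitely generated algebras.

\begin{theorem}\label{th:count}
Let $\h=\bigoplus_{k\geq1}\h_k$ be a graded Lie algebra such that
$$
\lambda^{-k}\dim\h_k=\frac{\theta}{k}+O(k^{-2})
$$
for some $\lambda>1$ and $0<\theta<1$. Then,
$$
\limsup_{k\to\infty}\ k^{1+\theta}\lambda^{-k}\dim(\h/[\h,\h])_k>0 .
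$$
\end{theorem}

\begin{proof}
Put $u_m=\lambda^{-m}\dim U(\h)_m$. We first show that
\begin{equation}\label{eq:um}
u_m\sim C\,m^{\theta-1}\qquad\text{for some } C>0 .
\end{equation}
By the Poincar\'e-Birkhoff-Witt theorem,
$\sum_m u_ms^m=\prod_k(1-(s/\lambda)^k)^{-\dim\h_k}$. The coefficient of $s^k$
in the logarithm of this product is
$$
\lambda^{-k}\sum_{d|k}\frac dk\dim\h_d=\frac\theta k+O(k^{-2}),
$$
since proper divisors contribute $O(\lambda^{-k/2})$. Hence,
$$
\sum_m u_ms^m=(1-s)^{-\theta}e^{r(s)},\qquad
r(s)=\sum_{k\geq1}r_ks^k,\qquad r_k=O(k^{-2}).
$$
Write $e^{r(s)}=\sum e_ks^k$. The series $\sum e_k$ converges absolutely, and its
sum is $e^{r(1)}>0$. Differentiation gives
$ke_k=\sum_{j<k}e_j\,(k-j)r_{k-j}$, so $e_k=o(1/k)$ by dominated convergence.

The coefficients of $(1-s)^{-\theta}$ are positive numbers
$b_m\sim m^{\theta-1}/\Gamma(\theta)$, and $u_m=\sum_ke_kb_{m-k}$. For
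$k\leq m/2$, the ratios $b_{m-k}/b_m$ are uniformly bounded, and they tend to
$1$ for fixed $k$. This part of the sum is therefore equivalent to
$e^{r(1)}b_m$. The remaining part is
$o(1/m)\sum_{j\leq m}b_j=o(m^{\theta-1})$. This proves \eqref{eq:um}.

Next, choose a graded complement $G$ of $[\h,\h]$ in $\h$, and put
$g_k=\lambda^{-k}\dim G_k$. Since the grading is positive, $G$ generates
$U(\h)$. In a product of homogeneous elements of $G$ of total degree $2m$,
single out the first factor at which the accumulated degree exceeds $m$. The
factors before it have total degree $i\leq m$, and those after it have total
degree $j<m$. Hence,
\begin{equation}\label{eq:cut}
u_{2m}\leq\sum_{0\leq i\leq m}\ \sum_{0\leq j<m}u_i\,g_{2m-i-j}\,u_j .
\end{equation}

Assume that $g_k=o(k^{-1-\theta})$. For $k\leq m/2$, there are $k$ terms of
\eqref{eq:cut} with $2m-i-j=k$, and they all have $i,j\geq m/2$. Since
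$\theta<1$, these terms add up to
$$
O(m^{2\theta-2})\sum_{k\leq m/2}kg_k
=O(m^{2\theta-2})\cdot o(m^{1-\theta})=o(m^{\theta-1}).
$$
The sum of the other terms is at most
$$
\Big(\sup_{k>m/2}g_k\Big)\Big(\sum_{i\leq m}u_i\Big)^2
=o(m^{-1-\theta})\cdot O(m^{2\theta})=o(m^{\theta-1}).
$$
We obtain $u_{2m}=o(m^{\theta-1})$, in contradiction with \eqref{eq:um}.
\end{proof}

\begin{remark}
The condition $\theta<1$ is necessary. A free Lie algebra on $n$ generators of
degree one has $\lambda=n$ and $\theta=1$.
\end{remark}

\subsection{The kernel of the divergence}

\begin{theorem}\label{th:bound}
For every $n\geq2$ there is a constant $c>0$ such that
$$
\dim\akv_n^m\geq c\,\frac{n^m}{m^{1+1/n}}
$$
for infinitely many $m$.
\end{theorem}

\begin{proof}
Put $\h_k=(\tr_n^{k-1})^*$ for $k\geq1$. By Proposition~\ref{prop:cojacobi}, the
transpose of $\delta$ is a Lie bracket on $\h=\bigoplus\h_k$. It is graded,
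since $\delta$ maps $\tr_n^{k-1}$ to the sum of the spaces
$\tr_n^{i-1}\otimes\tr_n^{j-1}$ with $i+j=k$. The kernel of $\delta$ is the
annihilator of $[\h,\h]$, so
$$
\dim\akv_n^m=\dim(\h/[\h,\h])_{m+2}.
$$
By \eqref{eq:neck}, $n^{-k}\dim\h_k=1/(nk)+O(k^{-2})$. It remains to apply
Theorem~\ref{th:count} with $\lambda=n$ and $\theta=1/n$.
\end{proof}

\section{Free subalgebras of $\akv_2$}\label{sec:free}

In this Section $n=2$. We say that a cyclic word of length $m+1$ has
{\em weight} $m$. Weights add under the bracket \eqref{eq:bracket}.

\subsection{Leading terms}
Consider a cyclic word which contains both letters. A {\em run} is a maximal
string of consecutive letters $x$. A run of length $p$ presents the cyclic word
as $|x^pv|$, where the {\em complement} $v$ begins and ends with $y$. The cyclic
word has {\em type} $(d,k)$ if it contains $d$ letters $x$ and its longest run
has length $k$.

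For $d\geq k\geq2$, let $\F_{d,k}$ be the span of the powers of $x$, of the
cyclic words with more than $d$ letters $x$, and of those of type $(d,k')$ with
$k'\leq k$. Define a linear map $W_{d,k}:\F_{d,k}\to\Ass_2$ as follows. It sends
a cyclic word of type $(d,k)$ to the sum of the complements of its runs of
length $k$, and it vanishes on the other basis elements. A cyclic word can be
recovered from any of these complements. Hence, $W_{d,k}$ is injective on the
span of cyclic words of type $(d,k)$.

\begin{proposition}\label{prop:lead}
Let $H\in\F_{d,k}$ and $H'\in\F_{d',k'}$. Then,
$\{H,H'\}\in\F_{d+d'-1,k+k'-1}$ and
$$
W_{d+d'-1,k+k'-1}\{H,H'\}=[W_{d,k}H,\,W_{d',k'}H'].
$$
\end{proposition}

\begin{proof}
We may assume that $H$ and $H'$ are cyclic words. Powers of $x$ have zero
bracket with everything. The term $|y[\nabla_yH,\nabla_yH']|$ contains at least
$d+d'$ letters $x$. So does the term $|x[\nabla_xH,\nabla_xH']|$, unless $H$ and
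$H'$ contain exactly $d$ and $d'$ letters $x$. It suffices to treat this last
case.

A run of $H$ of length $p$ with complement $v$ contributes
$\sum_{i=0}^{p-1}x^ivx^{p-1-i}$ to $\nabla_xH$. Take also a run of $H'$ of
length $q$ with complement $v'$, and put $T_r=|x^rvx^{p+q-1-r}v'|$. The
contribution of this pair of runs to $|x[\nabla_xH,\nabla_xH']|$ is
\begin{equation}\label{eq:runs}
\sum_{i=0}^{p-1}\sum_{j=0}^{q-1}(T_{i+j+1}-T_{i+j})
=\sum_{i=0}^{p-1}(T_{i+q}-T_i).
\end{equation}
Runs inside $v$ and $v'$ have length at most $\max(k,k')<k+k'-1$. Hence, no run
is longer than $k+k'-1$, and this length occurs only for $p=k$, $q=k'$, in the
terms $T_{k+k'-1}-T_0=|x^{k+k'-1}(vv'-v'v)|$. Each of these two words has a
single longest run. Summing over pairs of runs gives the formula.
\end{proof}

\begin{proposition}\label{prop:pivot}
For every subspace $V\subset\tr_2^{m+1}$ we have
$$
\dim V\leq\sum_{2\leq k\leq d\leq m}\dim W_{d,k}(V\cap\F_{d,k})+O(1.7^m),
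$$
where the error term does not depend on $V$.
\end{proposition}

\begin{proof}
Order the cyclic words of length $m+1$ by increasing number of letters $x$,
then by decreasing length of the longest run, then arbitrarily. Choose a basis
of $V$ whose elements have distinct first words. Discard the elements whose
first word is $|x^{m+1}|$ or has no two adjacent letters $x$. Their number is
$O(1.7^m)$, as words without $xx$ are counted by Fibonacci numbers. The elements
whose first word has type $(d,k)$ with $k\geq2$ belong to $\F_{d,k}$. Their
components of type $(d,k)$ are linearly independent, and hence so are their
images under $W_{d,k}$.
\end{proof}

\subsection{Symmetry types}
Let $\sigma$ be the automorphism of $\Ass_2$ which exchanges $x$ and $y$, and
let $S$ be the anti-automorphism with $S(x)=-x$, $S(y)=-y$. They induce commuting
involutions of $\tr_2$. We have $\nabla_kS=-S\nabla_k$, and formulas
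\eqref{eq:bracket} and \eqref{eq:delta} give
$$
\{SH,SH'\}=S\{H,H'\},\qquad \delta(SH)=-(S\otimes S)\delta(H).
$$
Hence, both $\sigma$ and $S$ act on $\akv_2$ by automorphisms. For a pair of
signs $\epsilon$, let $K_\epsilon^m\subset\akv_2^m$ be the subspace on which
$(\sigma,S)$ has eigenvalues $\epsilon$.

Let $Z\subset\tr_2$ be the span of $|x^m|$, $|y^m|$ and $|(x+y)^m|$ for
$m\geq0$. Special tuples act by zero on $Z$, so $Z$ is central for the bracket.
It contains all cyclic words of length at most two, as well as
$|x^2y|+|xy^2|$. Put
$$
a=|x^2y|,\quad b=|x^2y^2|,\quad c=|x^3y|-|xy^3|,\quad
h=\{\{b,a\},\{b,c\}\}.
$$

\begin{proposition}\label{prop:abh}
The operators $\{a,\cdot\}$, $\{b,\cdot\}$ and $\{h,\cdot\}$ preserve $\akv_2$.
They have weights $2$, $3$ and $11$, and they multiply the eigenvalues of
$(\sigma,S)$ by $(-,-)$, $(+,+)$ and $(+,-)$, respectively. Each of $a,b,h$
belongs to some $\F_{d,k}$ and has a nonzero image under $W_{d,k}$.
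\end{proposition}

\begin{proof}
For a cyclic word of length at most four, all terms of \eqref{eq:delta} lie in
$Z\otimes Z$, except possibly those with $w_{ji}=1$. Hence, modulo $Z\otimes Z$,
$$
\delta(a)\equiv0,\qquad
\delta(b)\equiv(|x^2y|+|xy^2|)\wedge|1|\equiv0,
$$
$$
\delta(c)\equiv2(|x^2y|-|xy^2|)\wedge|1|\equiv4\,a\wedge|1| .
$$
By \eqref{eq:cocycle}, the brackets with $a$ and $b$ preserve $\ker(\delta)$. For
$P=\{b,a\}$ and $Q=\{b,c\}$, the same formula gives $\delta(P)=0$,
$\delta(Q)=4P\wedge|1|$ and
$$
\delta(h)=4\{P,P\}\wedge|1|=0 .
$$
So the bracket with $h$ preserves $\ker(\delta)$ too. The signs follow from
$\sigma a\equiv-a$ modulo $Z$, $Sa=-a$, $\sigma b=Sb=b$, $\sigma c=-c$ and
$Sc=c$.

We have $W_{2,2}a=y$ and $W_{2,2}b=y^2$. Expanding $|(x+y)^4|$, we see that
$c\equiv2|x^3y|+b+\frac12|xyxy|$ modulo $Z$. Formula \eqref{eq:runs} then shows
that, up to cyclic words with at least four letters $x$,
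$$
P=|x^2(y^2xy-yxy^2)|,\qquad Q=|x^2(y^3xy-yxy^3)| .
$$
By Proposition~\ref{prop:lead}, $h\in\F_{5,3}$ and
$W_{5,3}h=[y^2xy-yxy^2,\ y^3xy-yxy^3]$. This element is nonzero, since it
contains $yxy^3xy^3$ with coefficient one.
\end{proof}

\begin{example}\label{ex:cube}
The element
$$
H=\tfrac13\big|[x,y]^3\big|=|x^2y^2xy|-|x^2yxy^2|
$$
lies in $\ker(\delta)$. Indeed, its two terms are exchanged by reversal, reversal
commutes with $\delta$, and it fixes all cyclic words of length at most five in
two letters. We have $\sigma H=-H$ and
$u_H=\big([y,[x,y]^2],\,[[x,y]^2,x]\big)$.
\end{example}

\begin{remark}
Modulo $2$, one has $u_a=([x,y],x^2)$. Our use of $a$ is parallel to
Willwacher's use of the Ihara bracket with $[x,y]$ in characteristic two
\cite{will}.
\end{remark}

\subsection{The growth rate}

\begin{theorem}\label{th:limit}
For infinitely many $m$, the Lie algebra $\akv_2$ contains a free Lie algebra on
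at least $2^m/m^4$ generators of weight $m$. For each of the four pairs of signs
$\epsilon$,
$$
\lim_{M\to\infty}(\dim K_\epsilon^M)^{1/M}=2 .
$$
\end{theorem}

\begin{proof}
By Theorem~\ref{th:bound} and Proposition~\ref{prop:pivot}, for infinitely many
$m$ one can find a pair of signs $\epsilon'$, a type $(d,k)$ with $k\geq2$, and
elements
$$
H_1,\dots,H_r\in K_{\epsilon'}^m\cap\F_{d,k},\qquad r\geq2^m/m^4,
$$
such that the polynomials $W_i=W_{d,k}H_i$ are linearly independent. They are
homogeneous of the same positive degree, so they generate a free associative
algebra. By Proposition~\ref{prop:lead}, a homogeneous Lie polynomial $\Lambda$
of degree $s$ satisfies
$$
W_{s(d-1)+1,\,s(k-1)+1}\,\Lambda(H_1,\dots,H_r)=\Lambda(W_1,\dots,W_r).
$$
Hence, the elements $H_i$ generate a free Lie algebra. Its component $V_s$ of
degree $s$ has weight $sm$ and lies in a single eigenspace of $(\sigma,S)$. For
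large $s$, the space of its leading terms $\Lambda(W_1,\dots,W_r)$ has dimension
at least $r^s/(2s)$, by Witt's formula.

The centralizer of a nonzero homogeneous element $p\in\Ass_2$ of positive degree
has dimension at most one in each degree. Indeed, if a homogeneous element $q$
commutes with $p$, their lexicographically largest words commute, and this
determines the largest word of $q$ from its length. By
Propositions~\ref{prop:lead} and \ref{prop:abh}, each bracket with $a$, $b$ or
$h$ therefore lowers the dimension of a space of leading terms by at most one.

Let $M$ be large, and choose $s$ with $19\leq M-sm<m+19$. Applying each of
$\{a,\cdot\}$ and $\{h,\cdot\}$ at most once, we move $V_s$ to the eigenspace
$\epsilon$. The weight which is still missing is at least $19-2-11=6$, so it has
the form $4i+3j$ with $i,j\geq0$. The operator $\{a,\cdot\}^{2i}\{b,\cdot\}^j$
adds this weight and does not change the eigenvalues. In total we have used
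fewer than $m+19$ brackets, and we conclude that
$$
\dim K_\epsilon^M\geq\frac{r^s}{2s}-(m+19).
$$
Hence, $\liminf_M(\dim K_\epsilon^M)^{1/M}\geq r^{1/m}\geq2m^{-4/m}$. Since $m$
can be taken arbitrarily large and $\dim K_\epsilon^M\leq2^{M+1}$, the limit is
equal to $2$.
\end{proof}

\section{The Kashiwara-Vergne equations}\label{sec:kv}

\subsection{Solutions in Lie series}
We need the following results from Sections 5, 6, 8 and 9 of \cite{at}. Put
$t=(y,x)$, and let $R=e^{-\ad_y}$, an inner automorphism of $\Ass_2$. There is a
pair $\varphi$ of Lie series such that the automorphism $F=e^{\varphi}$ satisfies
\begin{equation}\label{eq:F}
F(x+y)=\ch(x,y),\qquad F=R\,(\sigma F\sigma)\,e^{-t/2},
\end{equation}
\begin{equation}\label{eq:j}
\frac{e^\varphi-1}{\varphi}\cdot\dv(\varphi)=|f(x)+f(y)-f(\ch(x,y))|
\end{equation}
for some power series $f$. Furthermore, equations \eqref{eq:kv1} and
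\eqref{eq:kv2} have a universal solution $u_0$ in Lie series which is fixed by the
map
$$
\tau(A,B)=\Big(e^{\ad_x}B(y,x)+\tfrac12(\ch(x,y)-x),\
e^{-\ad_y}A(y,x)-\tfrac12(\ch(x,y)-y)\Big).
$$

As in \cite{at}, we call a solution {\em symmetric} if it is fixed by $\tau$. We
call it {\em skew} if $S(A)=-A$ and $S(B)=-B$. Solutions in Lie series are skew.
Let $\Ad_F=e^{\ad\varphi}$. This is an automorphism of the Lie algebra of pairs.
It preserves terms of lowest degree and diagonal parts, and the pair $\Ad_F(w)$
acts by the derivation $FwF^{-1}$.

\subsection{Associative solutions}

\begin{theorem}\label{th:sol}
The map $u_H\mapsto u_0+\Ad_F(u_H)$ is a bijection from $\akv_2$ onto the set of
associative solutions. Under this bijection, $\tau$ corresponds to $\sigma$, skew
solutions correspond to elements with $SH=H$, and solutions in Lie series
correspond to elements of $\kv_2$.
\end{theorem}

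\begin{proof}
Write a pair without constant term as $u_0+v$, where $v=(A,B)=\Ad_F(w)$. We have
$$
v(e^xe^y)=e^x\big((1-e^{-\ad_x})A+(e^{\ad_y}-1)B\big)e^y .
$$
Hence, $u_0+v$ satisfies \eqref{eq:kv1} if and only if $v(\ch(x,y))=0$. By
\eqref{eq:F}, this means that $w$ is special. We assume from now on that it is.

Fix an algebra $E$, and put $D=\rho_E\circ\Div$. Equation \eqref{eq:kv2} for
$u_0+v$ reads $D(v)=0$. For $w_s=e^{s\ad\varphi}w$,
Proposition~\ref{prop:cocycle} gives
$$
\frac{d}{ds}\big(e^{-s\varphi}\cdot D(w_s)\big)
=-e^{-s\varphi}\cdot w_s\cdot D(\varphi)
=-w\cdot e^{-s\varphi}\cdot D(\varphi).
$$
Integrate from $0$ to $1$. By Remark~\ref{rem:lie} and equations \eqref{eq:F},
\eqref{eq:j}, the result is
$$
F^{-1}\cdot D(v)=D(w)-w\cdot\Tr_E\big(f(\ad_x)+f(\ad_y)-f(\ad_{x+y})\big).
$$
The last term vanishes, because $w$ conjugates $x$ and $y$ and fixes $x+y$. So
$D(v)=0$ if and only if $D(w)=0$. By Proposition~\ref{prop:faithful}, this holds
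for all $E$ if and only if $w\in\akv_2$. This proves the first claim.

Next, put $A'=A(y,x)$ and $B'=B(y,x)$. Then, $\tau(u_0+v)=u_0+\tilde v$ for
$\tilde v=(e^{\ad_x}B',e^{-\ad_y}A')$. The derivation $R(\sigma v\sigma)R^{-1}$
acts on generators by
$$
x\mapsto[x,B'+(e^{-\ad_y}-1)A'],\qquad y\mapsto[y,e^{-\ad_y}A'] .
$$
Since $(1-e^{-\ad_y})A'+(e^{\ad_x}-1)B'=0$, this is the derivation defined by
$\tilde v$. The pair $t$ acts by $p\mapsto[p,x+y]$, and therefore commutes with
special derivations. So \eqref{eq:F} implies
$R(\sigma v\sigma)R^{-1}=F(\sigma w\sigma)F^{-1}$. For $w=u_H$, we conclude that
$\tilde v$ and $\Ad_F(u_{\sigma H})$ define the same derivation. Both have the
diagonal part $(B(0,x),A(y,0))$, and hence they are equal.

Finally, $(a_1,a_2)\mapsto(-Sa_1,-Sa_2)$ is an automorphism of the Lie algebra of
pairs. It fixes $\varphi$ and $u_0$, and it sends $u_H$ to $u_{SH}$. This gives
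the claim on skew solutions. The last claim follows from Remark~\ref{rem:lie},
since $\Ad_F$ and its inverse preserve pairs of Lie series.
\end{proof}

Theorem~\ref{th:main} now follows from Theorems~\ref{th:bound}, \ref{th:limit}
and \ref{th:sol}, with $\akv_{2,\pm}$ the eigenspaces of $\sigma$.

\begin{remark}
By Theorem~\ref{th:limit}, part (2) of Theorem~\ref{th:main} remains true for
skew solutions. The simplest non-symmetric solution which we know comes from
Example~\ref{ex:cube}. It first differs from $u_0$ in degree five.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{The Turaev cobracket}
Let $\Sigma$ be a disc with $n\geq2$ holes. The span of homotopy classes of free
loops on $\Sigma$ carries the Turaev cobracket \cite{turaev}, which measures
self-intersections. We use its framed version, and we complete it with respect
to powers of the augmentation ideal of $\K\pi_1(\Sigma)$. By \cite{akkn} (see
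also \cite{mass}), for the framing used there, the resulting filtered Lie
coalgebra is isomorphic to $(\tr_n,\delta)$, up to an overall sign. Hence,
Theorem~\ref{th:bound} can be restated as follows.

\begin{theorem}
There is a constant $c>0$ such that, for infinitely many $m$, the $m$th graded
piece of the kernel of the completed Turaev cobracket of $\Sigma$ has dimension
at least $c\,n^m/m^{1+1/n}$.
\end{theorem}

By \eqref{eq:neck}, the whole $m$th graded piece has dimension of the order of
$n^m/m$.

\subsection{Middle convolution}
Let $X=(X_1,\dots,X_n)$ be endomorphisms of a finite dimensional vector space
$V$, viewed as the residues of a Fuchsian system. Katz's algorithm \cite{katz},
in the additive form of Dettweiler and Reiter \cite{dere}, uses two operations.
The first one adds scalars to the $X_k$. To define the second one, fix
$\lambda\in\K$. Let $Y_k$ be the endomorphism of $V^n$ whose $k$th block row is
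$(X_1,\dots,X_k+\lambda,\dots,X_n)$, and whose other block rows vanish. The
{\em middle convolution} ${\rm mc}_\lambda(X)$ is the tuple induced by $Y$ on the
quotient of $V^n$ by
$$
N=\bigoplus_k\ker(X_k)+\bigcap_k\ker(Y_k).
$$
We call $H\in\tr_n^m$ a {\em Katz invariant} if $\Tr H(X)$ is preserved by both
operations, for all $V$ and $X$.

\begin{theorem}
Let $u_H$ be a special tuple of Lie polynomials, homogeneous of degree at least
two. Then, $u_H\in\kv_n$ if and only if $H$ is a Katz invariant. The spaces $I^m$
of all Katz invariants in $\tr_n^m$ satisfy $\limsup_m(\dim I^m)^{1/m}=n$.
\end{theorem}

\begin{proof}
Multiplying block matrices, we obtain
$$
\Tr(Y_{k_1}\cdots Y_{k_m})=
\Tr\prod_{i=1}^m\big(X_{k_i}+\lambda\varepsilon_i\big),
$$
where $\varepsilon_i=1$ if $k_i=k_{i-1}$ (with $k_0=k_m$), and $\varepsilon_i=0$
otherwise. That is, each maximal string $z^p$ of equal letters is replaced by
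$z(z+\lambda)^{p-1}$, and a pure power $|z^m|$ by $|(z+\lambda)^m|$. These
substitutions form a one-parameter group $e^{\lambda\mu}$ acting on $\tr_n$. By
\eqref{eq:delta}, for $H$ of degree at least two, $\mu(H)$ is the coefficient of
$|1|$ in the second factor of $\delta(H)$.

Let $\partial_k(H)=|\nabla_kH|$ be the generator of the translation
$x_k\mapsto x_k+\lambda$. Suppose that $H$ is homogeneous of positive degree, and
that $\partial_kH=0$ for all $k$. Then, $\Tr H$ vanishes on tuples of scalars. The
subspace $N$ is spanned by joint eigenvectors of the $Y_k$. Hence,
$$
\Tr H({\rm mc}_\lambda X)=\Tr H(Y)=\Tr(e^{\lambda\mu}H)(X),
$$
and $H$ is a Katz invariant if and only if $\mu(H)=0$. For a tuple of Lie
polynomials of degree at least two, we have $\partial_kH=|a_k|=0$, and
$\mu(H)=\dv(u_H)$ by Remark~\ref{rem:lie}. This proves the first claim.

Formula \eqref{eq:Div} shows that $\delta$ commutes with translations. So the
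commuting operators $\partial_k$, of degree $-1$, act on $L=\ker(\delta)$. Let
$L_0$ be their joint kernel in $L$. We have seen that $L_0^m\subset I^m$ for
$m\geq2$. For an operator $\partial$ of degree $-1$ on a nonnegatively graded
space $L$, one has $\dim L^m\leq\sum_{j\leq m}\dim(L^j\cap\ker\partial)$. Applying
this $n$ times, we get $\dim L^m\leq(m+1)^n\max_{j\leq m}\dim L_0^j$. The second
claim now follows from Theorem~\ref{th:bound}.
\end{proof}

\begin{remark}
For $n=2$, the first claim is close to the theorem of Kawamura and Maesaka
\cite{km}, in view of the relation between double shuffle equations and
convolution (see \cite{markarian}).
\end{remark}

\section*{Appendix: proof of Proposition \ref{prop:cojacobi}}

We follow Schedler's argument for necklaces on a quiver \cite{schedler}. Consider
the quiver with vertices $0,1,\dots,n$ and arrows $\alpha_k:0\to k$ and
$\beta_k:k\to0$. The substitution $x_k=\alpha_k\beta_k$ identifies nonempty cyclic
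words with nontrivial closed paths up to rotation. Let $e_0,\dots,e_n$ be the
trivial paths, and identify $e_0$ with $|1|$.

A {\em chord} of a closed path consists of an occurrence of $\alpha_k$ and an
occurrence of $\beta_k$, for the same $k$. It presents the path as
$|\alpha_kP\beta_kQ|$, where $P$ and $Q$ are closed paths. Define $\hat\delta$ as
the sum of $|P|\wedge|Q|$ over all chords.

Suppose that $\alpha_k$ comes from the letter $z_i$ of $|w|$, and $\beta_k$ from
the letter $z_j$. If $i\neq j$, then $|P|=|z_iw_{ij}|$ and $|Q|=|w_{ji}|$. If
$i=j$, then $P=e_k$. Since $\hat\delta(e_k)=0$, the map $\hat\delta$ descends to
the quotient by the span of $e_1,\dots,e_n$, where it coincides with
\eqref{eq:delta}. It remains to show that $\hat\delta^2=0$, for $\hat\delta$
extended to an odd derivation of the exterior algebra.

The terms of $\hat\delta^2$ of a closed path are indexed by ordered pairs of chords
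which do not cross and have no common end. Two such chords $c_1,c_2$ cut the path
into three closed paths $P_1,P_2,M$, where $P_i$ is adjacent to $c_i$ only. Put
$\varepsilon_i=1$ if $P_i$ follows the $\alpha$-end of $c_i$, and
$\varepsilon_i=-1$ otherwise. Cutting first along $c_1$ and then along $c_2$ gives
$$
-\varepsilon_1\varepsilon_2\,|P_1|\wedge|P_2|\wedge|M| .
$$
The opposite order gives
$-\varepsilon_1\varepsilon_2\,|P_2|\wedge|P_1|\wedge|M|$. These two terms cancel,
and hence $\hat\delta^2=0$.

\end{document}
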